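\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\prox}{prox}

\title{Ohm's Law for Random Diode Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

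\maketitle

\begin{abstract}
We consider electrical networks in which every edge has two random conductances, one for each direction of the current, and distinct edges are independent. These networks are nonlinear and include Redner's random resistor--diode network. We prove that, if the two conductances of each edge have the same distribution, then the currents have exactly the same joint law as in an ordinary random resistor network, on every finite graph and for all boundary voltages. This confirms, for electrical transport, the prediction that the whole multicritical line of Redner's model behaves like ordinary percolation. It also shows that the network on $\Z^d$ obeys Ohm's law at large scales.

The proof rests on an invariance principle: the law of the solution of a convex minimization problem with independent one-dimensional random costs depends only on the one-point distributions of their derivatives. The same principle identifies random cable--strut structures with diluted spring networks, and random-bond Ising ground states with random-field ones.
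\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G=(V,E)$ be a finite graph, and let $\partial\subseteq V$ be a set of boundary vertices that meets every connected component. Each edge $e$ has a reference orientation, from its tail $\underline e$ to its head $\overline e$. For $u:V\to\R$, the \textbf{voltage drop} along $e$ is $\dd u(e)=u(\underline e)-u(\overline e)$. We write $t_+=\max\{t,0\}$ and $t_-=\max\{-t,0\}$.

In a \textbf{diode network}, each edge has a forward conductance $c_e^+\in[0,\infty)$ and a backward conductance $c_e^-\in[0,\infty)$. Given boundary voltages $g:\partial\to\R$, the \textbf{energy} is
\begin{equation}\label{eq:energy}
\cE=\min_{u:\,u|_\partial=g}\ \frac12\sum_{e\in E}\Bigl(c_e^+\,\dd u(e)_+^2+c_e^-\,\dd u(e)_-^2\Bigr),
\end{equation}
and the \textbf{current} $I\in\R^E$ is defined from a minimizer $u$ by
\begin{equation}\label{eq:current}
I_e=c_e^+\,\dd u(e)_+-c_e^-\,\dd u(e)_- .
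\end{equation}
A minimizer exists, because truncating $u$ to $[\min g,\max g]$ does not increase the sum. The current does not depend on the choice of minimizer. Indeed, each summand is a convex $C^1$ function of $\dd u(e)$, so it must be affine on the segment between two minimizers, and $I_e$ is its derivative. When $c_e^+=c_e^-$ for all $e$ we have a \textbf{resistor network}, and $I$ is linear in $g$. In general it is not.

The basic random example is the \textbf{resistor--diode network} of Redner~\cite{Redner81,Redner82a,Redner82b}. Independently for each edge,
\begin{equation}\label{eq:redner}
(c_e^+,c_e^-)=
\begin{cases}
(1,1) & \text{with probability }\rho,\\
(1,0) & \text{with probability }r_+,\\
(0,1) & \text{with probability }r_-,\\
(0,0) & \text{otherwise.}
\end{cases}
\end{equation}
The model is \textbf{isotropic} if $r_+=r_-=r$. The choice $\rho=0$, $r=1/2$ is a uniformly random orientation of $G$. The connectivity of the isotropic model is well understood.

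\begin{lemma}[\cite{McDiarmid81,Grimmett01,Linusson09}]\label{lem:cluster}
In the isotropic model, the set of vertices that can be reached from a given vertex along conducting directions has the law of the cluster of that vertex in Bernoulli bond percolation with parameter $\rho+r$.
\end{lemma}

On $\Z^d$, the isotropic model is therefore critical on the line $\rho+r=p_c$, called the \textbf{multicritical line}. Renormalization arguments predict that the scaling behavior on this entire line is that of ordinary percolation; see~\cite{Redner82a,JanssenStenull00} and~\cite[Section~II]{StenullJanssen02}. Lemma~\ref{lem:cluster} confirms the prediction for clusters. To our knowledge, it has not been proved for the conductivity or for the currents. The lemma can be proved by growing a cluster while testing each edge in only one direction. This does not work for currents, since the direction in which an edge is used depends on all the other edges.

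\subsection{Currents and effective conductivity}

Our first result settles the question for transport by an exact identity.

\begin{theorem}\label{thm:currents}
Fix $G$, $\partial$ and $g$, and suppose that the pairs $(c_e^+,c_e^-)$, $e\in E$, are independent. Then the law of $(I,\cE)$ depends only on the laws of the individual variables $c_e^+$ and $c_e^-$.

In particular, if $c_e^+\eqd c_e^-$ for every $e$, then $(I,\cE)$ has the same law as in the resistor network with independent conductances $c_e\eqd c_e^+$. If all conductances are almost surely positive, both statements also hold for $(u,I,\cE)$, where $u$ is the unique minimizer in~\eqref{eq:energy}.
\end{theorem}

In~\eqref{eq:redner}, the variable $c_e^\pm$ is Bernoulli with parameter $\rho+r_\pm$, so we obtain the following.

\begin{corollary}\label{cor:redner}
In the resistor--diode network, the law of $(I,\cE)$ depends on $(\rho,r_+,r_-)$ only through $\rho+r_+$ and $\rho+r_-$. In the isotropic model, it is the same as for unit resistors placed on Bernoulli bond percolation with parameter $\rho+r$.
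\end{corollary}

Thus the conductance of a box, the set of edges that carry current, and all moments of the currents have the same laws at every point of the multicritical line. We do not prove that the corresponding critical exponents exist. The corollary shows that each of them exists for the isotropic model if and only if it exists for the random resistor network, and that the values then agree.

We next describe the large-scale behavior on $\Z^d$. Orient each edge in the positive coordinate direction, and put $\vec e=\overline e-\underline e$. Let $G_n$ have vertex set $\{0,\dots,n\}^d$ and contain the edges whose tails lie in $\{0,\dots,n-1\}^d$. Its boundary consists of the vertices with a coordinate in $\{0,n\}$. For $\xi\in\R^d$, let $\cE_n(\xi)$ and $I^n(\xi)$ be the energy and the current for the boundary voltages $g(v)=-\xi\cdot v$.

\begin{theorem}\label{thm:ohm}
For every law $\nu$ on $[0,\infty)$ with finite mean, there is a constant $\bar c=\bar c(d,\nu)\ge0$ with the following property. If the pairs $(c_e^+,c_e^-)$ are i.i.d.\ and both coordinates have law $\nu$, then almost surely, for all $\xi\in\R^d$,
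\begin{equation}\label{eq:ohm}
\lim_{n\to\infty}\frac{\cE_n(\xi)}{n^d}=\frac{\bar c}{2}\,|\xi|^2
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac1{n^d}\sum_{e}I^n_e(\xi)\,\vec e=\bar c\,\xi .
\end{equation}
\end{theorem}

The case $c_e^+=c_e^-$ shows that $\bar c$ is the usual effective conductivity of the i.i.d.\ resistor network. For $d\ge2$, homogeneity and the lattice symmetries alone would not force the limiting current to be linear in $\xi$.

\begin{example}
On each edge of $\Z^2$, place a rectifier with conductance $a>0$ in one direction and $b>0$ in the other, and choose its direction by a fair coin. Then $\nu=\frac12(\delta_a+\delta_b)$. The classical duality formula for resistors~\cite{Dykhne71,MarchantGabillard75} gives~\eqref{eq:ohm} with $\bar c=\sqrt{ab}$.
\end{example}

Under the assumption $c_e^+\eqd c_e^-$ with finite means, Theorem~\ref{thm:currents} shows that $\E I$ is linear in $g$ on every finite graph. This property characterizes the assumption.

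\begin{proposition}\label{prop:converse}
Let the pairs $(c_e^+,c_e^-)$ be i.i.d.\ with finite means. Then $g\mapsto\E I$ is linear on every finite oriented graph if and only if $c_e^+\eqd c_e^-$.
\end{proposition}

\begin{remark}
Theorem~\ref{thm:currents} concerns one choice of $g$ at a time. The joint law of the currents for $g$ and $-g$ does depend on the coupling of $c_e^+$ and $c_e^-$, as one sees on a single edge. In contrast,~\eqref{eq:ohm} holds for all $\xi$ simultaneously.
\end{remark}

When the two marginals differ, our results only remove the dependence on their coupling. The first limit in~\eqref{eq:ohm} still exists, by the argument in Section~\ref{sec:ohm}, but we cannot identify it. For $d=2$, $\rho=0$ and $r_++r_-=1$, the next question is an electrical version of Grimmett's problem on the randomly oriented square lattice~\cite{Grimmett01}.

\begin{question}
Consider~\eqref{eq:redner} on $\Z^d$, $d\ge2$, with $r_+>r_-$ and $\rho+\frac12(r_++r_-)\ge p_c$. Is the limiting energy density strictly larger at $\xi=(1,\dots,1)$ than at $-\xi$?
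\end{question}

\subsection{An invariance principle for convex minimization}

Theorem~\ref{thm:currents} is a special case of a statement that involves neither a graph nor a sign symmetry. Let $E$ be a finite set. Let $F:\R^E\to(-\infty,\infty]$ be convex, lower semicontinuous and not identically infinite, and let $\Phi_e:\R\to\R$ be convex for each $e\in E$. Consider the problem
\begin{equation}\label{eq:problem}
\text{minimize}\quad F(x)+\sum_{e\in E}\Phi_e(x_e)\quad\text{over }x\in\R^E .
\end{equation}
An \textbf{equilibrium} is a pair $(x,y)\in\R^E\times\R^E$ satisfying the subgradient conditions
\begin{equation}\label{eq:equilibrium}
-y\in\partial F(x)\qquad\text{and}\qquad y_e\in\partial\Phi_e(x_e)\quad\text{for all }e .
\end{equation}
Since the $\Phi_e$ are finite, subdifferentials add~\cite[Theorem~23.8]{Rockafellar70}. Hence $x$ solves~\eqref{eq:problem} if and only if $(x,y)$ is an equilibrium for some $y$. We will see that, when equilibria exist, exactly one of them minimizes the Euclidean norm $|x-y|$. We call it the \textbf{principal equilibrium}. When there is no equilibrium, we give the principal equilibrium the value $\dagger$. We write $\Phi'$ for the right derivative of $\Phi$.

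\begin{theorem}\label{thm:invariance}
Let $F$ be deterministic. Let each of $(\Phi_e)_{e\in E}$ and $(\widetilde\Phi_e)_{e\in E}$ be a family of independent random convex functions, and suppose that
\begin{equation}\label{eq:onepoint}
\Phi_e'(t)\eqd\widetilde\Phi_e'(t)\qquad\text{for every }e\in E\text{ and every fixed }t\in\R .
\end{equation}
Then the two principal equilibria have the same law. In particular, if both problems almost surely have a unique minimizer, then these minimizers have the same law.
\end{theorem}

Nothing is assumed about the joint law of $\Phi_e'(t)$ and $\Phi_e'(t')$ for $t\neq t'$, although the point at which $\Phi_e'$ gets evaluated depends on $\Phi_e$. Condition~\eqref{eq:onepoint} cannot be weakened; see Remark~\ref{rem:necessary}.

\begin{proof}[Proof of Theorem~\ref{thm:currents} assuming Theorem~\ref{thm:invariance}]
Extend $g$ by zero to $V$. Let $b=\dd g$ and $L=\{\dd u:u|_\partial=0\}$. Let $F$ equal $0$ on $b+L$ and $\infty$ elsewhere, and let
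\begin{equation}\label{eq:quadratic}
\Phi_e(t)=\tfrac12c_e^+t_+^2+\tfrac12c_e^-t_-^2 .
\end{equation}
Then~\eqref{eq:problem} is the problem~\eqref{eq:energy}, and the equilibria are the pairs $(\dd u,I)$ with $u$ a minimizer. We have $\Phi_e'(t)=c_e^+t$ for $t\ge0$ and $\Phi_e'(t)=c_e^-t$ for $t\le0$. For each $t$, this involves only one of the two conductances. Theorem~\ref{thm:invariance} therefore shows that the law of $I$ depends only on the marginals.

By~\eqref{eq:equilibrium} we have $I\in L^\perp$, so that
\begin{equation}\label{eq:power}
\cE=\tfrac12\langle I,\dd u\rangle=\tfrac12\langle I,b\rangle
\end{equation}
is a deterministic function of $I$. Finally, if all conductances are positive, then each $\Phi_e$ is strictly convex. The equilibrium is then unique, and $\dd u$ determines $u$ because $\partial$ meets every component.
\end{proof}

We give three further applications.

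\begin{example}[Tensegrities]
Place the vertices of $G$ at distinct points of $\R^d$, and let $n_e$ be the unit vector from $\underline e$ to $\overline e$. A displacement $u:V\to\R^d$, prescribed on $\partial$, produces the linearized elongations $x_e=\langle u(\overline e)-u(\underline e),n_e\rangle$. These range over an affine space $b+L$. With the energy~\eqref{eq:quadratic}, the four cases of~\eqref{eq:redner} describe a rod, a cable, a strut and a missing edge.

Suppose that $r_+=r_-=r$, and compare with the structure that has only rods, each present with probability $\rho+r$. The latter has an equilibrium, since it is a least-squares problem. By Theorem~\ref{thm:invariance}, so does the former, almost surely. The proof above then shows that the tensions and the elastic energy have the same joint law in the two structures, for every framework and every imposed deformation. In particular, the probabilities of resisting that deformation are equal.
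\end{example}

\begin{example}[A solvable random linear program]
Let $U_e$ be independent and uniform on $[0,1]$. Let $\Phi_e$ be the piecewise linear function that interpolates $t^2/2$ at the points of $\Z+U_e$. As in dithered quantization~\cite{Schuchman64}, the difference $\Phi_e'(t)-t$ is uniform on $[-\frac12,\frac12]$ for every $t$. So~\eqref{eq:onepoint} holds with $\widetilde\Phi_e(t)=t^2/2+\zeta_et$, where the $\zeta_e$ are independent and uniform on $[-\frac12,\frac12]$. Minimizing $\sum_e\Phi_e(x_e)$ over an affine space $b+L$ is a linear programming problem, and yet its principal solution has exactly the law of
\begin{equation}
P_{L^\perp}b-P_L\zeta ,
\end{equation}
where $P$ denotes orthogonal projection.
\end{example}

The third application concerns the Ising model at zero temperature. Fix $J>0$ and a boundary condition $\tau\in\{-1,1\}^\partial$. Let $(\eta_e)_{e\in E}$ be independent symmetric random variables with $|\eta_e|\le J$. On spin configurations $\sigma\in\{-1,1\}^V$ with $\sigma|_\partial=\tau$, define the \textbf{random-bond} and \textbf{random-field} Hamiltonians
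\begin{equation}\label{eq:hamiltonians}
H^{\mathrm b}(\sigma)=\sum_{e}(J+\eta_e)\,|\dd\sigma(e)|,
\qquad
H^{\mathrm f}(\sigma)=J\sum_e|\dd\sigma(e)|-\sum_vh_v\sigma(v),
\end{equation}
where
\begin{equation}\label{eq:field}
h_v=\sum_{e:\,\overline e=v}\eta_e-\sum_{e:\,\underline e=v}\eta_e .
\end{equation}
Since $|\dd\sigma(e)|=1-\sigma(\underline e)\sigma(\overline e)$, these are the usual Hamiltonians up to additive terms that do not depend on $\sigma$. Each has a pointwise largest ground state.

\begin{theorem}\label{thm:ising}
The pair consisting of the largest ground state and its energy has the same law for $H^{\mathrm b}$ as for $H^{\mathrm f}$.
\end{theorem}

For Dobrushin boundary conditions, the two ground-state interfaces therefore have the same law in every dimension. For $\eta_e=\pm J$ and $\tau\equiv-1$, the set of minus spins in the largest random-field ground state has the law of the cluster of $\partial$ in bond percolation with parameter $1/2$.

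The closest earlier results are combinatorial. Kozma and Moran~\cite{KozmaMoran13} proved that the maximum flow value between two vertices has the same law in a uniform orientation as in a uniform subgraph, and likewise for the distance. Their flow identity also follows from Proposition~\ref{prop:cuts} below. Bernardi and Fang~\cite{BernardiFang26} recently found an infinite family of such identities for reachability constraints. These results do not determine the currents.

Our proof changes one edge at a time. This technique goes back to McDiarmid~\cite{McDiarmid81}; it is also used in~\cite{BernardiFang26} and, to compare strong connection probabilities, in~\cite[Appendix~C]{LiuRollaShi26}. We combine it with the fixed-point form of convex minimization due to Minty~\cite{Minty62} and to Lions and Mercier~\cite{LionsMercier79}.

Random tensegrities were studied in~\cite{Stephenson23,Sudhakar25}. For equal mixtures on the triangular lattice, the authors of~\cite{Sudhakar25} found that cables and struts contribute half as much to rigidity as rods. Our example extends this rule to the full law of the tensions in an arbitrary framework. Fields of the form~\eqref{eq:field} are sums of the random-field dimers discussed by Nattermann~\cite{Nattermann98}.

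\subsection{Organization}

Section~\ref{sec:invariance} contains the proof of the invariance principle. Theorems~\ref{thm:ohm} and~\ref{thm:ising} are deduced in Sections~\ref{sec:ohm} and~\ref{sec:ising}. Appendix~\ref{app:converse} proves Proposition~\ref{prop:converse}, and Appendix~\ref{app:monotone} extends the invariance principle to general monotone elements.

\section{Proof of Theorem~\ref{thm:invariance}}
\label{sec:invariance}

We first prove an invariance statement for fixed points of strict contractions. We then write~\eqref{eq:equilibrium} as a fixed-point equation for a $1$-Lipschitz map and pass to a limit. All norms are Euclidean.

\subsection{Contractions}

Fix $\theta\in(0,1)$ and a $1$-Lipschitz map $R=(R_e)_{e\in E}:\R^E\to\R^E$. If $\psi=(\psi_e)_{e\in E}$ is a family of $\theta$-Lipschitz functions from $\R$ to $\R$, then $z\mapsto(\psi_e(R_e(z)))_{e\in E}$ is a $\theta$-contraction. So the system
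\begin{equation}\label{eq:fixed}
z_e=\psi_e(R_e(z))\qquad(e\in E)
\end{equation}
has a unique solution $Z(\psi)$. It is a measurable function of $\psi$, being the limit of the iterates started from $0$.

\begin{proposition}\label{prop:contraction}
Let each of $\psi$ and $\widetilde\psi$ be a family of independent random $\theta$-Lipschitz functions. Suppose that $\psi_e(w)\eqd\widetilde\psi_e(w)$ for all $e\in E$ and $w\in\R$. Then $Z(\psi)\eqd Z(\widetilde\psi)$.
\end{proposition}

\begin{proof}
Take the two families independent of each other, and replace the functions one at a time. It is enough to treat the replacement at a single index $e$. We condition on the functions at all other indices and denote them by $\psi_f$, $f\neq e$. We must show that the conditional law of the solution $Z$ depends on $\psi_e$ only through the laws of the variables $\psi_e(w)$.

For $a\in\R$, let $z^a$ be the solution of~\eqref{eq:fixed} when $\psi_e$ is replaced by the constant function $a$. Put $\omega(a)=R_e(z^a)$. Under our conditioning, $z^a$ and $\omega(a)$ are deterministic. For $a,a'\in\R$,
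\begin{align}
|z^a-z^{a'}|^2
&=(a-a')^2+\sum_{f\ne e}\bigl|\psi_f(R_f(z^a))-\psi_f(R_f(z^{a'}))\bigr|^2\nonumber\\
&\le(a-a')^2+\theta^2\Bigl(|R(z^a)-R(z^{a'})|^2-|\omega(a)-\omega(a')|^2\Bigr).
\end{align}
As $R$ is $1$-Lipschitz, this gives
\begin{equation}\label{eq:lipschitz}
(1-\theta^2)\,|z^a-z^{a'}|^2+\theta^2\,|\omega(a)-\omega(a')|^2\le(a-a')^2 .
\end{equation}
In particular, $a\mapsto z^a$ is continuous. Since $|z^a-z^{a'}|\ge|a-a'|$, it also follows from~\eqref{eq:lipschitz} that $\omega$ is $1$-Lipschitz.

Now $Z$ solves the system that defines $z^a$ for $a=Z_e$. By uniqueness,
\begin{equation}\label{eq:curve}
Z=z^{Z_e}.
\end{equation}
The equation for the coordinate $e$ then says that $Z_e$ is a zero of $a\mapsto a-\psi_e(\omega(a))$. This function is strictly increasing, because $\psi_e\circ\omega$ is $\theta$-Lipschitz. Hence, for every $a\in\R$,
\begin{equation}\label{eq:event}
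\{Z_e\le a\}=\{\psi_e(\omega(a))\le a\}.
\end{equation}
On the right-hand side, $\psi_e$ is evaluated at a single deterministic point. Since $\psi_e$ is independent of the functions on which we conditioned, its one-point laws determine the conditional law of $Z_e$. By~\eqref{eq:curve}, they determine the conditional law of $Z$.
\end{proof}

To reach $\theta=1$, we use the finite-dimensional case of a theorem of Browder~\cite{Browder67}. We include the short proof.

\begin{lemma}\label{lem:browder}
Let $T:\R^E\to\R^E$ be $1$-Lipschitz. For $\theta\in(0,1)$, let $z_\theta$ be the unique solution of $z=\theta T(z)$. If $T$ has a fixed point, then it has a unique fixed point of least norm, and $z_\theta$ converges to it as $\theta\uparrow1$. Otherwise $|z_\theta|\to\infty$.
\end{lemma}

\begin{proof}
Every finite limit point of $z_\theta$ as $\theta\uparrow1$ is a fixed point of $T$, which proves the last assertion. Suppose that $p$ is a fixed point. Then $|\theta^{-1}z_\theta-p|=|T(z_\theta)-T(p)|\le|z_\theta-p|$. Squaring and rearranging gives
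\begin{equation}
|z_\theta|^2\le\frac{2\theta}{1+\theta}\,\langle z_\theta,p\rangle .
\end{equation}
So $|z_\theta|\le|p|$, and any limit point $q$ satisfies $|q|^2\le\langle q,p\rangle$. Equivalently, $|p|^2\ge|q|^2+|p-q|^2$. This holds for every fixed point $p$, so $q$ is the unique fixed point of least norm, and $z_\theta\to q$.
\end{proof}

\subsection{Convex functions}

Let $f:\R^k\to(-\infty,\infty]$ be convex, lower semicontinuous and not identically infinite. For $z\in\R^k$, let $\prox_f(z)$ be the unique minimizer of $x\mapsto f(x)+\frac12|x-z|^2$. It is characterized by
\begin{equation}\label{eq:prox}
x=\prox_f(z)\quad\Longleftrightarrow\quad z-x\in\partial f(x).
\end{equation}
The map $z\mapsto2\prox_f(z)-z$ is $1$-Lipschitz. To see this, write $z=x+v$ and $z'=x'+v'$ with $v\in\partial f(x)$ and $v'\in\partial f(x')$. Convexity gives $\langle x-x',v-v'\rangle\ge0$, and therefore
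\begin{equation}\label{eq:reflection}
|(x-v)-(x'-v')|^2=|z-z'|^2-4\langle x-x',v-v'\rangle\le|z-z'|^2 .
\end{equation}

\begin{lemma}\label{lem:prox}
Let $\Phi:\R\to\R$ be convex and let $a,w\in\R$. Then $\prox_\Phi(w)\le a$ if and only if $\Phi'(a)\ge w-a$.
\end{lemma}

\begin{proof}
The minimizer of the strictly convex function $t\mapsto\Phi(t)+\frac12(t-w)^2$ is at most $a$ exactly when the right derivative of this function at $a$ is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
Define the $1$-Lipschitz maps
\begin{equation}
R(z)=2\prox_F(z)-z,\qquad\psi_e(w)=2\prox_{\Phi_e}(w)-w,\qquad T(z)=\bigl(\psi_e(R_e(z))\bigr)_{e\in E}.
\end{equation}
We claim that $(x,y)\mapsto x-y$ is a bijection from the equilibria onto the fixed points of $T$, with inverse
\begin{equation}\label{eq:inverse}
z\mapsto\bigl(\prox_F(z),\,\prox_F(z)-z\bigr).
\end{equation}
By~\eqref{eq:prox}, the map~\eqref{eq:inverse} is a bijection from $\R^E$ onto the pairs $(x,y)$ with $-y\in\partial F(x)$. For such a pair, $z=x-y$ and $R(z)=x+y$. By~\eqref{eq:prox} again, $y_e\in\partial\Phi_e(x_e)$ if and only if $x_e=\prox_{\Phi_e}(x_e+y_e)$. This is the same as $\psi_e(x_e+y_e)=x_e-y_e$, that is, $\psi_e(R_e(z))=z_e$. The claim follows.

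By Lemma~\ref{lem:browder}, the principal equilibrium is well defined. It is the image under~\eqref{eq:inverse} of the fixed point $Z$ of $T$ of least norm. Put $Z=\infty$ if there is no fixed point. The lemma also shows that $Z(\theta\psi)\to Z$ as $\theta\uparrow1$, in the one-point compactification of $\R^E$.

Define $\widetilde\psi$ and $\widetilde Z$ in the same way from the functions $\widetilde\Phi_e$. By Lemma~\ref{lem:prox} and~\eqref{eq:onepoint},
\begin{equation}\label{eq:sections}
\Pb\bigl(\prox_{\Phi_e}(w)\le a\bigr)=\Pb\bigl(\Phi_e'(a)\ge w-a\bigr)=\Pb\bigl(\prox_{\widetilde\Phi_e}(w)\le a\bigr)
\end{equation}
for all $a$ and $w$. Thus $\psi_e(w)\eqd\widetilde\psi_e(w)$, and Proposition~\ref{prop:contraction} gives $Z(\theta\psi)\eqd Z(\theta\widetilde\psi)$ for every $\theta\in(0,1)$. Letting $\theta\uparrow1$, we obtain $Z\eqd\widetilde Z$. Since the map~\eqref{eq:inverse} is deterministic, the principal equilibria have the same law.
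\end{proof}

\begin{remark}\label{rem:necessary}
For $F(x)=\frac12\sum_e(x_e-w)^2$, the minimizer of~\eqref{eq:problem} has coordinates $\prox_{\Phi_e}(w)$. By Lemma~\ref{lem:prox}, their laws for all $w$ determine the law of $\Phi_e'(a)$ for every $a$. So if the conclusion of Theorem~\ref{thm:invariance} holds for every $F$, then~\eqref{eq:onepoint} holds.
\end{remark}

\section{Proof of Theorem~\ref{thm:ohm}}
\label{sec:ohm}

A \textbf{box} is a nonempty set $Q=\Z^d\cap\prod_i[a_i,b_i)$ with integer $a_i$ and $b_i$. We use the following form of the subadditive ergodic theorem~\cite{AkcogluKrengel81},~\cite[Section~6.2]{Krengel85}. Let $(X_Q)$ be nonnegative integrable random variables indexed by boxes and covariant under an ergodic measure-preserving action of $\Z^d$. Suppose that $X_Q\le\sum_jX_{Q_j}$ whenever $Q$ is a finite disjoint union of boxes $Q_j$. Then $n^{-d}X_{[0,n)^d}$ converges almost surely to the constant $\lim_nn^{-d}\,\E X_{[0,n)^d}$.

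\begin{proof}[Proof of Theorem~\ref{thm:ohm}]
Fix $\xi\in\R^d$. For a box $Q$, consider the graph with vertex set $\overline Q=\Z^d\cap\prod_i[a_i,b_i]$ and with the edges whose tails lie in $Q$. Let $X_Q$ be its energy when $u(v)=-\xi\cdot v$ is imposed on the faces of $\overline Q$. Then $X_{[0,n)^d}=\cE_n(\xi)$. Using $v\mapsto-\xi\cdot v$ as a test function shows that $X_Q$ is integrable.

Suppose that $Q$ is a disjoint union of boxes $Q_j$. A vertex of $\overline{Q_j}$ that lies in another $\overline{Q_k}$, or on a face of $\overline Q$, lies on a face of $\overline{Q_j}$. Minimizers for the boxes $Q_j$ therefore fit together into an admissible function for $Q$. Each edge is counted in exactly one $Q_j$, so $X_Q\le\sum_jX_{Q_j}$. Writing $w_n=n^{-d}\cE_n$, we conclude that
\begin{equation}\label{eq:limit}
w_n(\xi)\longrightarrow w(\xi):=\lim_{n\to\infty}\E\,w_n(\xi)\qquad\text{almost surely.}
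\end{equation}

By Theorem~\ref{thm:currents}, $\E\,w_n(\xi)$ can be computed in the resistor network with i.i.d.\ conductances of law $\nu$. There the current is linear in $\xi$, so the energy is a quadratic form in $\xi$ by~\eqref{eq:power}. Hence $w$ is a nonnegative quadratic form that depends only on $d$ and $\nu$.

The edges of $G_n$ with both ends on the boundary have prescribed voltage drops, and they contribute $O(n^{d-1})$ to the expected energy. The remaining edges form a set that is invariant under the symmetries of the cube. It follows that $w$ is invariant under permutations and sign changes of the coordinates. Thus $w(\xi)=\frac12\bar c\,|\xi|^2$ for some $\bar c=\bar c(d,\nu)\ge0$.

It remains to treat all $\xi$ at once and to identify the average current $j_n(\xi)=n^{-d}\sum_eI_e^n(\xi)\,\vec e$. Let $u$ and $u'$ be minimizers for $\xi$ and $\xi+h$. By convexity of the functions~\eqref{eq:quadratic},
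\[
\cE_n(\xi+h)\ge\cE_n(\xi)+\langle I^n(\xi),\dd u'-\dd u\rangle .
\]
The function $v\mapsto u'(v)-u(v)+h\cdot v$ vanishes on the boundary, so its voltage drops are orthogonal to $I^n(\xi)$. We may therefore replace $\dd u'(e)-\dd u(e)$ by $h\cdot\vec e$, which gives
\begin{equation}\label{eq:subgradient}
w_n(\xi+h)\ge w_n(\xi)+j_n(\xi)\cdot h\qquad(\xi,h\in\R^d).
\end{equation}
In particular, $w_n$ is convex. Almost surely,~\eqref{eq:limit} holds for all rational $\xi$. Finite convex functions that converge to finite limits on a dense subset of $\R^d$ converge locally uniformly on $\R^d$~\cite[Theorem~10.8]{Rockafellar70}. So, on the same event,~\eqref{eq:limit} holds for every $\xi$. Applying~\eqref{eq:subgradient} with $\varepsilon h$ in place of $h$, we then get
\begin{equation}
\limsup_{n\to\infty}j_n(\xi)\cdot h\le\bar c\,\xi\cdot h+\tfrac12\varepsilon\bar c\,|h|^2\qquad(\varepsilon>0).
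\end{equation}
Letting $\varepsilon\downarrow0$ and using both $h$ and $-h$ shows that $j_n(\xi)\to\bar c\,\xi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:ising}}
\label{sec:ising}

Both Hamiltonians in~\eqref{eq:hamiltonians} are directed cut functions. Given $J_e^+,J_e^-\in[0,\infty)$, let
\begin{equation}\label{eq:cut}
\Phi_e(t)=J_e^+t_++J_e^-t_-,\qquad H(u)=\sum_e\Phi_e(\dd u(e)).
\end{equation}
We regard $H$ as a function on the polytope $K=\{u\in[-1,1]^V:u|_\partial=\tau\}$. A ground state is a minimizer of $H$ among the spin configurations in $K$.

\begin{proposition}\label{prop:cuts}
The function $H$ has a pointwise largest ground state $\sigma^*$. If the pairs $(J_e^+,J_e^-)$ are independent, then the law of $(\sigma^*,H(\sigma^*))$ depends only on the laws of the individual variables $J_e^+$ and $J_e^-$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:ising} assuming Proposition~\ref{prop:cuts}]
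The choice $J_e^+=J_e^-=J+\eta_e$ gives $H=H^{\mathrm b}$. The choice $J_e^\pm=J\pm\eta_e$ gives $\Phi_e(t)=J|t|+\eta_et$. Since $\sum_e\eta_e\,\dd\sigma(e)=-\sum_vh_v\sigma(v)$ by~\eqref{eq:field}, it gives $H=H^{\mathrm f}$. All coefficients are nonnegative because $|\eta_e|\le J$, and the two choices have the same marginals because $\eta_e$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cuts}]
We use the standard decomposition into level sets. For $u\in K$ and $\lambda\in(-1,1)$, let $\sigma^\lambda(v)=1$ if $u(v)>\lambda$ and $\sigma^\lambda(v)=-1$ otherwise. Then $\sigma^\lambda\in K$ and $u=\frac12\int_{-1}^1\sigma^\lambda\,d\lambda$. Moreover, $\dd\sigma^\lambda(e)$ is either zero or has the sign of $\dd u(e)$. So, for $\delta\ge0$, the function $H_\delta(u)=H(u)-\delta\sum_vu(v)$ satisfies
\begin{equation}\label{eq:coarea}
H_\delta(u)=\frac12\int_{-1}^1H_\delta(\sigma^\lambda)\,d\lambda .
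\end{equation}
Take $\delta=0$ and $u=(\sigma+\sigma')/2$, where $\sigma$ and $\sigma'$ are spin configurations. By~\eqref{eq:coarea} and convexity,
\begin{equation}
H(\sigma\vee\sigma')+H(\sigma\wedge\sigma')=2H(u)\le H(\sigma)+H(\sigma').
\end{equation}
Hence the maximum of two ground states is a ground state, and $\sigma^*$ exists.

There are finitely many spin configurations, and $\sigma^*$ has a strictly larger total spin than any other ground state. So there is a random $\delta_0>0$ such that, for $0<\delta<\delta_0$, the configuration $\sigma^*$ is the only spin configuration that minimizes $H_\delta$. By~\eqref{eq:coarea}, it is then the only minimizer of $H_\delta$ on $K$.

The map $u\mapsto\dd u$ is injective on $K$. Define $F_\delta(\dd u)=-\delta\sum_vu(v)$ for $u\in K$, and set $F_\delta=\infty$ elsewhere on $\R^E$. This function is affine on a compact polytope, so it is convex and lower semicontinuous. Let $(x^\delta,y^\delta)$ be the principal equilibrium for $F_\delta$ and the functions~\eqref{eq:cut}. It exists by compactness.

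We have $\Phi_e'(t)=J_e^+$ for $t\ge0$ and $\Phi_e'(t)=-J_e^-$ for $t<0$. By Theorem~\ref{thm:invariance}, for each fixed $\delta>0$ the law of $(x^\delta,y^\delta)$ depends only on the marginals. Also, $\Phi_e(t)=st$ whenever $s\in\partial\Phi_e(t)$. Thus, for $0<\delta<\delta_0$,
\begin{equation}
x^\delta=\dd\sigma^*\qquad\text{and}\qquad\langle x^\delta,y^\delta\rangle=H(\sigma^*).
\end{equation}
Letting $\delta\downarrow0$ shows that the law of $(\dd\sigma^*,H(\sigma^*))$ depends only on the marginals. Since $\dd\sigma^*$ determines $\sigma^*$, the proposition follows.
\end{proof}

\appendix

\section{Necessity of equal marginals}
\label{app:converse}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
The currents are integrable, since $|I_e|\le(c_e^++c_e^-)(\max g-\min g)$. If $c_e^+\eqd c_e^-$, then $\E I$ is linear in $g$ by Theorem~\ref{thm:currents}.

Conversely, suppose that $\E I$ is always linear. Take a consistently oriented path with $k\ge1$ edges, and impose a total voltage drop of $\pm1$ between its ends. The current is $\pm(\sum_{i=1}^k1/c_i^\pm)^{-1}$, interpreted as $0$ if some $c_i^\pm$ vanishes. For $\lambda>0$, let $\ell_\pm(\lambda)=\E\exp(-\lambda/c_1^\pm)$, with $\exp(-\infty)=0$. Using $s^{-1}=\int_0^\infty e^{-\lambda s}\,d\lambda$ and independence, linearity gives
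\begin{equation}\label{eq:moments}
\int_0^\infty\ell_+(\lambda)^k\,d\lambda=\int_0^\infty\ell_-(\lambda)^k\,d\lambda\qquad(k\ge1).
\end{equation}
Let $\mu_\pm$ be the image of the measure $\ell_\pm(\lambda)\,d\lambda$ under $\ell_\pm$. These are finite measures on $[0,1]$, with total masses $\E c_1^\pm$. By~\eqref{eq:moments} they have the same moments, so they are equal. For $a>0$, the set $\{\lambda>0:\ell_\pm(\lambda)>a\}$ has Lebesgue measure $\int_{(a,1]}s^{-1}\mu_\pm(ds)$, which is thus the same for both signs. Since $\ell_\pm$ are continuous and nonincreasing, we get $\ell_+=\ell_-$. By uniqueness of Laplace transforms, the laws of $c_1^+$ and $c_1^-$ agree on $(0,\infty)$, and hence also at $0$.
\end{proof}

\section{Extension to monotone elements}
\label{app:monotone}

Ideal elements, such as short circuits, diodes with no forward resistance and inextensible cables, correspond to costs that take the value $\infty$. They are covered by the following version of Theorem~\ref{thm:invariance}, which also applies when the rest of the network has no variational description.

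A set $M\subseteq\R^k\times\R^k$ is \textbf{monotone} if $\langle x-x',v-v'\rangle\ge0$ for all $(x,v),(x',v')\in M$. Minty's theorem~\cite{Minty62} states that, if $M$ is maximal monotone, then for every $z\in\R^k$ there is exactly one $(x,v)\in M$ with $x+v=z$. We denote this $x$ by $\pi_M(z)$.

Let $M\subseteq\R^E\times\R^E$ and $\Gamma_e\subseteq\R\times\R$, $e\in E$, be maximal monotone. Call $(x,y)$ an equilibrium if $(x,-y)\in M$ and $(x_e,y_e)\in\Gamma_e$ for all $e$, and define the principal equilibrium as before.

\begin{theorem}
Let $M$ be deterministic, and let the $\Gamma_e$ be random, with the functions $\pi_{\Gamma_e}$ independent. Then the law of the principal equilibrium depends only on the laws of the individual variables $\pi_{\Gamma_e}(w)$, for $e\in E$ and $w\in\R$.
\end{theorem}

\begin{proof}
Put $R(z)=2\pi_M(z)-z$ and $\psi_e(w)=2\pi_{\Gamma_e}(w)-w$. These maps are $1$-Lipschitz by the computation~\eqref{eq:reflection}, which uses only monotonicity. As in the proof of Theorem~\ref{thm:invariance}, with $\pi$ in place of $\prox$, the map $(x,y)\mapsto x-y$ identifies the equilibria with the solutions of~\eqref{eq:fixed}. Its inverse $z\mapsto(\pi_M(z),\pi_M(z)-z)$ is deterministic. By Proposition~\ref{prop:contraction}, the stated laws determine the law of $Z(\theta\psi)$ for each $\theta\in(0,1)$. Lemma~\ref{lem:browder} lets us pass to the limit $\theta\uparrow1$.
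\end{proof}

\end{document}
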